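# Exact dyonic black holes from Kaluza-Klein theory with Lovelock terms

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact dyonic black holes known in Kaluza-Klein theory with a Gauss-Bonnet term are obtained by discarding a nonminimal coupling and the equation of the scalar field. We remove both approximations by passing to Lovelock theories, which we reduce on circle bundles to all orders in the curvature. In nine dimensions the nonminimal coupling can cancel, so that the known black holes solve the complete reduced action. We prove, however, that in no dimension do they satisfy the scalar equation. We then construct Lovelock theories in 53 dimensions whose full vacuum equations, for a Kaluza-Klein ansatz with constant scalars, are equivalent to the four-dimensional Einstein-Maxwell equations with any prescribed cosmological constant. In these theories the rotating dyonic Kerr-Newman black holes are exact solutions of pure gravity.

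## 1. Introduction

Kaluza-Klein (KK) theory [1] derives gravity and electromagnetism from a five-dimensional metric. The Einstein-Maxwell (EM) equations follow only if the length of the circle is held fixed and its field equation is ignored, since that equation would impose $F^{ij}F_{ij}=0$ [2,3]. The dyonic black holes of the full theory therefore carry, in general, a nontrivial scalar field [4].

Above four dimensions the Einstein action can be supplemented by the Lovelock terms [5], which keep the equations of second order. The first of them is the Gauss-Bonnet (GB) term. Its reduction [6,7] produces a quartic self-interaction of the Maxwell field and the nonminimal coupling of Horndeski [8].

Mignemi [9] found exact dyonic black holes in this model, which deform the Reissner-Nordström (RN) metric and can have a regular electric field. The same family appears in ref. [10]. His solution requires dropping both the nonminimal coupling and the scalar equation. The coupling was restored in ref. [11], where the solutions are perturbative or numerical. The scalar was restored in ref. [12], where they are numerical.

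An exact treatment of the internal equations is known in the absence of gauge fields. Canfora, Giacomini, Troncoso and Willison [13] tuned the couplings of a cubic Lovelock theory so that the internal equations follow from the four-dimensional vacuum Einstein equations. We borrow this idea. A related construction uses additional form fields [14], and Minkowski vacua on symmetric spaces are studied in [15]. With a Maxwell field added to six-dimensional GB gravity, the internal constraint was found to exclude RN [16]. The EM theory with negative cosmological constant is a consistent truncation of eleven-dimensional supergravity [17], but that reduction relies on the four-form. We know of no earlier derivation from pure gravity with second order equations.

In this paper we obtain the following results.

1. The reduction of any Lovelock action on a circle bundle is given in closed form (sect. 2).
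2. In a nine-dimensional theory the black holes of [9] solve the reduced action with no term neglected (sect. 3).
3. With a constant internal metric, those deformations of RN violate the scalar equation, whatever the dimension and the couplings (sect. 4).
4. There are Lovelock theories for which *all* the field equations reduce exactly to the EM equations (sect. 5). They have exact rotating dyonic black holes (sect. 6).

The last is our main result. It requires tuned couplings and a high dimension. It does not provide a closed form for the five-dimensional solutions of [12].

## 2. The dimensional reduction

We consider the $D$-dimensional action

$$I=\int\sqrt{-g}\,d^Dx\sum_{2k<D}c_kL_k,\qquad L_k=2^{-k}\delta^{\mu_1\dots\mu_{2k}}_{\nu_1\dots\nu_{2k}}R_{\mu_1\mu_2}{}^{\nu_1\nu_2}\cdots R_{\mu_{2k-1}\mu_{2k}}{}^{\nu_{2k-1}\nu_{2k}}.\tag{1}$$

Here $L_1=R$, and $L_2=S$ is the GB term. We encode the couplings in a linear functional $\ell$ on polynomials in an auxiliary variable $t$, defined by $\ell(t^k)=k!\,c_k$.

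The ansatz is

$$ds^2=g_{ij}dx^idx^j+ds_K^2+(dz+A+A_K)^2,\qquad z\sim z+2\pi\rho.\tag{2}$$

The metric $g_{ij}$ and the potential $A$, with $F=dA$, live on a four-dimensional spacetime $M_4$. The compact Riemannian manifold $K$ and the flux $J=dA_K$ on it are fixed. The model of [9] is the case in which $K$ is a point.

We first treat a general metric $ds_B^2+\phi^2(dz+\mathcal A)^2$, with arbitrary base $B$, constant $\phi$ and $\mathcal F=d\mathcal A$. We use the standard calculus of double forms [18], written with anticommuting variables $\theta^a,\bar\theta^a$ in an orthonormal frame of $B$. The algebraic identities below do not depend on the signature, so we write them as in the Euclidean case. Define

$$\mathrm{Tr}\,(\theta^{a_1}\bar\theta^{b_1}\cdots\theta^{a_p}\bar\theta^{b_p})=\det(\delta^{a_mb_n}),$$

with zero trace for monomials having unequal numbers of $\theta$ and $\bar\theta$. Equivalently, $\mathrm{Tr}\,X$ is the Berezin integral of $e^\Gamma X$, where $\Gamma=\theta^a\bar\theta^a$. If $X$ has degree $p$ in both $\theta$ and $\bar\theta$, then

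$$\mathrm{Tr}(\Gamma X)=(\dim B-p)\,\mathrm{Tr}\,X.\tag{3}$$

We set

$$\mathcal R=\tfrac12R_{abcd}\theta^a\bar\theta^c\theta^b\bar\theta^d,\quad u=\tfrac12\mathcal F_{ab}\theta^a\theta^b,\quad\bar u=\tfrac12\mathcal F_{ab}\bar\theta^a\bar\theta^b,\quad w=\mathcal F_{ab}\theta^a\bar\theta^b,$$

so that the Lovelock terms of $B$ are $\mathrm{Tr}\,\mathcal R^k$.

The horizontal components of the curvature of the total space are [19]

$$\hat R_{abcd}=R_{abcd}-\frac{\phi^2}4(2\mathcal F_{ab}\mathcal F_{cd}+\mathcal F_{ac}\mathcal F_{bd}-\mathcal F_{ad}\mathcal F_{bc}),$$

that is, $\hat{\mathcal R}=\mathcal R-\frac14\phi^2(w^2-4u\bar u)$.

The group $SU(2)$ acts on the doublet $(\theta,\bar\theta)$. It preserves the trace and, by the first Bianchi identity, also $\mathcal R$. The quantities $(u-\bar u,\ i(u+\bar u),\ w)$ form a vector with square $w^2-4u\bar u$. Averaging over rotations shows that, for any invariant $X$,

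$$\mathrm{Tr}(Xw^{2q+1})=0,\qquad\mathrm{Tr}\big[X(w^2-4u\bar u)^q\big]=(2q+1)\,\mathrm{Tr}(Xw^{2q}).$$

Hence

$$\mathrm{Tr}\,e^{t\hat{\mathcal R}}=\sum_q\frac{2q+1}{q!}\Big(-\frac{t\phi^2}4\Big)^q\,\mathrm{Tr}\big(w^{2q}e^{t\mathcal R}\big).\tag{4}$$

The variation of (1) with respect to $\phi$ is given by the fibre-fibre component of the Lovelock tensor. This contains only horizontal curvatures, and the variation is $\sqrt{-g_B}\;\ell(\mathrm{Tr}\,e^{t\hat{\mathcal R}})\,\delta\phi$, up to a divergence on $B$. The Lagrangian density vanishes as $\phi\to0$, so we recover it by integrating (4) over $0<\phi<1$. This simply removes the factor $2q+1$.

To state the result, introduce the polynomial

$$Z_B(t,s)=\mathrm{Tr}\,e^{t\mathcal R+\zeta w},\qquad s=-2\zeta^2,$$

and the linear operators

$$\mathcal G(t^ps^q)=(2q-1)!!\;t^{p+q},\qquad\mathcal D=1+2s\,\partial_s,$$

with $(-1)!!=1$. They satisfy

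$$\mathcal G(sX)=t\,\mathcal G(\mathcal DX).\tag{5}$$

Since $(2q-1)!!/(2q)!=1/(2^qq!)$, at $\phi=1$ we have, for an arbitrary base,

$$\text{reduced Lagrangian: }\ \ell\mathcal G(Z_B),\qquad\qquad\text{scalar equation: }\ \ell\mathcal G(\mathcal DZ_B)=0.\tag{6}$$

The polynomial $Z$ is multiplicative on products, so for the ansatz (2) we have $Z_B=Z_4Z_K$. In four dimensions its expansion terminates:

$$Z_4=1+tR+\frac{t^2}2S-\frac s4\big(F^2+tL_{int}\big)+\frac{s^2}4\Delta,\tag{7}$$

where $F^2=F^{ij}F_{ij}$ and

$$L_{int}=R_{ijkl}F^{ij}F^{kl}-4R_{ij}F^{ik}F^j{}_k+RF^2,\qquad\Delta=\det F^i{}_j=\tfrac18\big[(F^2)^2-2F^{ij}F_{jk}F^{kl}F_{li}\big].$$

Let $\Pi(t,s)$ be the average of $Z_K$ over $K$. For a polynomial $X(t,s)$ we write

$$\langle X\rangle=\ell\mathcal G(X\Pi),\qquad[X]=\ell\mathcal G\big(\mathcal D(X\Pi)\big).$$

The four-dimensional Lagrangian, per unit internal volume, is then

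$$L=\langle1\rangle+\langle t\rangle R+\tfrac12\langle t^2\rangle S-\tfrac14\langle s\rangle F^2-\tfrac14\langle ts\rangle L_{int}+\tfrac14\langle s^2\rangle\Delta.\tag{8}$$

The scalar equation, averaged over $K$, is

$$[1]+[t]R+\tfrac12[t^2]S-\tfrac14[s]F^2-\tfrac14[ts]L_{int}+\tfrac14[s^2]\Delta=0,\tag{9}$$

and (5) relates the two sets of coefficients:

$$[t]=\langle s\rangle,\qquad[t^2]=\langle ts\rangle,\qquad[ts]=\langle s^2\rangle.\tag{10}$$

For $D=5$, $c_1=1$ and $c_2=\alpha$ one has $\langle ts\rangle=2\alpha$ and $\langle s^2\rangle=6\alpha$, and (8) is the action of [9]. It was suggested there that more dimensions and higher Lovelock terms would generate higher powers of $F$. For the ansatz (2) they only change the six coefficients in (8).

We shall also need some traces involving a function $\psi$ on $M_4$. With $\mathcal H=\nabla_i\nabla_j\psi\,\theta^i\bar\theta^j$, and $G^{ij}$ the Einstein tensor,

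$$\mathrm{Tr}\big(\mathcal He^{t\mathcal R+\zeta w}\big)=\Big(g^{ij}-2tG^{ij}-\frac s4N^{ij}\Big)\nabla_i\nabla_j\psi,\qquad N^{ij}=F^2g^{ij}-2F^{ik}F^j{}_k.\tag{11}$$

## 3. The dyonic solution of the reduced theory

In this section and the next we take $\langle1\rangle=0$, $\langle t\rangle=1$ and $\lambda\equiv\langle s\rangle>0$, so that gravity and electromagnetism have the usual signs. We write $\xi=\langle ts\rangle$ and $\beta=\langle s^2\rangle$.

A static, spherically symmetric configuration has

$$ds_4^2=-e^{2\chi}f\,d\tau^2+\frac{dr^2}f+r^2d\Omega^2,\qquad F_{01}=\frac{2E}{\sqrt\lambda},\qquad F_{23}=\frac{2P}{\sqrt\lambda\,r^2},$$

where the components of $F$ refer to an orthonormal frame and $E=e^{-\chi}V'(r)$. In terms of the sectional curvatures $K_{01}$ and $K_{23}=(1-f)/r^2$,

$$F^2=\frac8\lambda\Big(\frac{P^2}{r^4}-E^2\Big),\qquad\Delta=-\frac{16P^2E^2}{\lambda^2r^4},\qquad L_{int}=\frac{16}\lambda\Big(\frac{P^2}{r^4}K_{01}-E^2K_{23}\Big).\tag{12}$$

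Varying (8) with respect to the potential $V$ and integrating once gives

$$E\Big(r^2+\frac{2\xi}\lambda(1-f)+\frac{\gamma^2}{r^2}\Big)=Q,\qquad\gamma^2\equiv-\frac{2\beta P^2}{\lambda^2},\tag{13}$$

where $\gamma^2$ may have either sign.

If $\xi=0$, the radial Lagrangian is proportional to

$$e^\chi\Big[(r-rf)'-\frac{P^2}{r^2}\Big]+e^{-\chi}V'^2\Big(r^2+\frac{\gamma^2}{r^2}\Big).$$

Its equations force $\chi$ to be constant, and the general solution is that of [9,10]:

$$\chi=0,\qquad E=\frac{Qr^2}{r^4+\gamma^2},\qquad f=1-\frac{2M}r+\frac{P^2}{r^2}+\frac{Q^2}r\int_r^\infty\frac{x^2\,dx}{x^4+\gamma^2}.\tag{14}$$

The electric field is regular for $\gamma^2>0$. In five dimensions this means $\alpha<0$, after the sign correction made in [12].

In five dimensions $\beta=3\xi$, so the nonminimal coupling cannot be removed without also removing the deformation. An internal flux separates the two. Take $K=S^2\times S^2$, each sphere having scalar curvature $\kappa$ and flux density $J_{12}=\sqrt{2h}$. Then $D=9$ and $\Pi=(1+\kappa t-hs)^2$. If only the cubic term is present in (1), $\langle1\rangle=0$ and, in units of $6c_3$,

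$$\langle t\rangle=\kappa^2-2\kappa h+3h^2,\quad\langle s\rangle=\kappa^2-6\kappa h+15h^2,\quad\langle ts\rangle=2(\kappa-3h),\quad\langle s^2\rangle=6(\kappa-5h).$$

We choose $\kappa=3h$ and $c_3=1/(36h^2)$. Up to the topological term $S$, the complete reduced Lagrangian becomes

$$L=R-\frac14F^2-\frac1{2h}\Delta.\tag{15}$$

One unit of flux on each sphere requires $\rho^2=32/(9h)$, and the internal manifold is then a squashed $T^{1,1}$. Its product with Minkowski space solves all the nine-dimensional equations, because the cubic Lovelock tensor vanishes unless at least six directions are curved.

*The black holes (14), with $\gamma^2=\frac98\rho^2P^2$ and regular electric field, are thus exact solutions of the complete reduced action of cubic Lovelock gravity in nine dimensions.* As in [9,11], the internal metric is held fixed in this statement. We now turn to its equations.

## 4. The scalar equation

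Any solution of the full theory of the form (2) satisfies both the equations of (8) and eq. (9). Consider a static spherical solution with

$$f=1-\frac{2M}r+O(r^{-2}),\qquad\chi=O(r^{-2}),$$

and with the corresponding falloff of the derivatives.

We need the trace of the gravitational equations. Under $\delta g_{ij}=2\psi g_{ij}$ one has $\delta\mathcal R=-2\psi\mathcal R-2\mathcal H\Gamma$ and $\delta w=-2\psi w$. Using (3) and (11) in the variation of (8), we find

$$4R=2\beta\Delta-\xi\big(L_{int}+\nabla_i\nabla_jN^{ij}\big).\tag{16}$$

By (13), $E=Q/r^2+O(r^{-5})$. Therefore, up to terms $O(r^{-7})$,

$$F^2=\frac{8(P^2-Q^2)}{\lambda r^4},\qquad S=\frac{48M^2}{r^6},\qquad L_{int}=\Delta=0.$$

The tensor $N^i{}_j$ has the eigenvalue $8P^2/(\lambda r^4)$ on the $(\tau,r)$ plane and $-8E^2/\lambda$ on the sphere. To the same accuracy,

$$\nabla_i\nabla_jN^{ij}=\frac{48(P^2-Q^2)}{\lambda r^6},\qquad\lambda R=-\frac{12\,\xi\,(P^2-Q^2)}{r^6}.$$

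Inserting these expansions and (10) in (9), the orders $r^0$, $r^{-4}$ and $r^{-6}$ give

$$[1]=0,\qquad[s]\,(P^2-Q^2)=0,\qquad\xi\,(2M^2-P^2+Q^2)=0.\tag{17}$$

In five-dimensional GB theory both $[s]$ and $\xi$ are nonzero, so $M=0$. This agrees with the remark in [12] that there are no black holes with constant scalar. In any dimension, $\xi=0$ unless $2M^2=P^2-Q^2$.

Suppose then that $\xi=0$, so that the solution is (14), and suppose that $\beta PQ\neq0$. By (12) and (16), the quantities $R$, $F^2$ and $\Delta$ are rational functions of $r$. By (10), the term $S$ is absent from (9), while $L_{int}$ appears with the coefficient $-\beta/4\ne0$. Hence $L_{int}$ must be rational too.

Write $f=1-2m(r)/r$, where $m'$ is rational. Then $K_{23}=2m/r^3$ and $K_{01}=(m/r)''$, so

$$L_{int}=\frac{32\,m}{\lambda r^3}\Big(\frac{P^2}{r^4}-E^2\Big)+\text{rational function}.$$

The bracket does not vanish identically, since $\gamma\ne0$, and so $m$ must be rational. This is impossible, because $m'$ has simple poles at the roots of $r^4=-\gamma^2$. We conclude that $\beta PQ=0$, in which case (14) is the RN solution.

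*For any dimension, couplings, internal space and flux, a static, spherically symmetric, asymptotically flat solution of the full theory of the form (2), with $2M^2\neq P^2-Q^2$, is the RN solution. If the nonminimal coupling vanishes, the same holds for every mass.*

In particular, the deformed black holes (14) can never be lifted by (2). It remains to see whether the undeformed ones can. For generic charges, (17) shows that this requires $F^2$ to drop out of the scalar equation while staying in the action, which is impossible in Einstein gravity.

## 5. The consistent reduction

Let $K$ be the product of twelve copies of $CP^2$, so that $D=53$. The $n$-th factor has the Fubini-Study metric with scalar curvature $\kappa_n$ and Kähler form $\omega_n$, and carries the flux $\sqrt{2h_n}\,\omega_n$. A projective line has area $24\pi/\kappa_n$, so one unit of flux on each factor corresponds to

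$$h_n=\frac{\rho^2\kappa_n^2}{288}.$$

We take three types of factor, with four factors of each type:

$$(\kappa_n,h_n)=(\kappa,\epsilon),\quad(2\kappa,4\epsilon),\quad(3\kappa,9\epsilon),\qquad\epsilon=\frac{\rho^2\kappa^2}{288}.\tag{18}$$

Sums over $n$ run over all twelve factors. We shall prove the following statement.

*For all but finitely many values of $\rho^2\kappa>0$, and for every real $\Lambda$, there are couplings $c_0,\dots,c_{26}$ such that the metric (2) solves the vacuum Lovelock equations if and only if $(g_{ij},A)$ solves the equations of the Lagrangian $R-2\Lambda-\frac14F^2$.*

We first derive the remaining field equations. We then find values of their coefficients that give the EM theory, and finally show that these values are attained by actual couplings.

**The field equations.** The group $SU(3)^{12}\times U(1)$ acts isometrically on (2), with the internal manifolds as orbits. The stabilizer of a point acts as an independent $U(2)$ on the tangent space of each $CP^2$, and trivially on the other five directions. The Lovelock tensor is invariant, so it has only $ij$, $iz$ and $zz$ components, together with a multiple of the metric on each $CP^2$. All of these depend only on $x^i$. The full equations are therefore those of (8), eq. (9), and one equation for the size of each factor.

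On a factor, dropping the index $n$, the invariants in (7) take the values $S=\kappa^2/3$, $J^2=8h$, $L_{int}=4h\kappa$ and $\Delta=4h^2$. Thus $\Pi=\prod_nY_n$, with

$$Y=y^2+\kappa ty+\tfrac16\kappa^2t^2,\qquad y=1-hs.$$

Let $Y'=\partial Y/\partial y=2y+\kappa t$, and define

$$\{X\}_n=\ell\mathcal G\big(X\,\Pi\,Y_n'/Y_n\big).$$

Since $\partial_sY=-hY'$, the coefficients of (9) are

$$[X]=\langle\mathcal DX\rangle-2\sum_nh_n\{sX\}_n.\tag{19}$$

Now multiply the metric of the $n$-th factor by $e^{2\psi(x)}$, keeping the flux form fixed, and vary the Lagrangian (6) to first order in $\psi$. There are two contributions.

In the terms without derivatives of $\psi$, including the volume factor, $Y$ is replaced by the same polynomial with $y\to e^{2\psi}-e^{-2\psi}hs$. Its variation is $2\psi(1+hs)Y'$.

The derivative terms come from the mixed curvature, $\delta\mathcal R=-2\mathcal H\Gamma_n$, where $\Gamma_n$ is the part of $\Gamma$ along that factor. By (3), inserting $\Gamma_n$ in the trace replaces $Y$ by $(4-2t\partial_t-2s\partial_s)Y=2Y'$. The trace over $M_4$ is (11), whose first two terms are total derivatives.

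Adding the two contributions, the equation for the $n$-th factor is

$$2\big\{(1+h_ns)Z_4\big\}_n+\{ts\}_n\nabla_i\nabla_jN^{ij}=0.\tag{20}$$

**The coefficients.** Choose numbers $\sigma_n$, equal on factors of the same type, such that

$$\sum_n\sigma_n=0,\qquad\sum_nh_n\sigma_n=\frac32,\qquad\sum_nh_n^2\sigma_n=-\Lambda.\tag{21}$$

This is a Vandermonde system in three unknowns, so it has a unique solution. Set $\eta_n=12(1+2h_n\sigma_n)/\kappa_n^2$. We prescribe

$$\langle1\rangle=-2\Lambda,\qquad\langle t\rangle=\langle s\rangle=1,\qquad\langle ts\rangle=\langle s^2\rangle=0,\qquad\langle t^2\rangle=2\sum_nh_n\eta_n=\frac54\rho^2,\tag{22}$$

and on each factor, again dropping the index,

$$\begin{gathered}\{1\}=h^2\sigma-4\Lambda,\qquad\{s\}=-h\sigma,\qquad\{s^2\}=\sigma,\qquad\{s^3\}=-\sigma/h,\\ \{t\}=1,\qquad\{ts\}=\{ts^2\}=0,\qquad\{t^2\}=-h\eta,\qquad\{t^2s\}=\eta,\\ \{t^3\}=6\big(1+\kappa\langle t^2\rangle+2\kappa h\eta\big)/\kappa^2.\end{gathered}\tag{23}$$

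With (22), the Lagrangian (8) is $R-2\Lambda-\frac14F^2$ plus a topological term. From (19) and (21),

$$\begin{gathered}{}[1]=-2\Lambda+2\sum h_n^2\sigma_n=-4\Lambda,\qquad[t]=1,\qquad[t^2]=\langle t^2\rangle-2\sum h_n\eta_n=0,\\ [s]=3-2\sum h_n\sigma_n=0,\qquad[ts]=0,\qquad[s^2]=2\sum\sigma_n=0.\end{gathered}\tag{24}$$

Eq. (9) therefore reads $R=4\Lambda$.

By (23), $\{(1+hs)X\}$ equals $-4\Lambda$ for $X=1$, equals $1$ for $X=t$, and vanishes for $X=t^2,s,ts,s^2$. Also $\{ts\}=0$. So each equation (20) reads $R=4\Lambda$ as well.

But $R=4\Lambda$ is the trace of the EM equations. All the internal equations are thus consequences of the four-dimensional ones.

**The couplings.** The brackets are not independent, so we must show that some $\ell$ realizes (22) and (23). They obey two sets of identities. One is (10), which our values satisfy by (24). The other follows from the definitions:

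$$\{Y_nX\}_n=\langle Y_n'X\rangle,\qquad X=1,\ s,\ t.\tag{25}$$

With our values, the left-hand sides of (25) are

$$\begin{aligned}\{Y\}&=(4h^2\sigma-4\Lambda)+\kappa-2h(1+2h\sigma)=\kappa-2h-4\Lambda,\\ \{sY\}&=-4h\sigma+2(1+2h\sigma)=2,\\ \{tY\}&=1-2\kappa h\eta+\tfrac16\kappa^2\{t^3\}=2+\kappa\langle t^2\rangle,\end{aligned}$$

and they agree with the right-hand sides. We now prove that there are no further identities.

Each $Y_n$ is a product of two linear factors,

$$Y_n=W_+W_-,\qquad W_\pm=1+\tfrac16(3\pm\sqrt3)\kappa_nt-h_ns,\qquad\frac{Y_n'}{Y_n}=\frac1{W_+}+\frac1{W_-}.$$

Hence

$$\Pi=\prod_{a=1}^6W_a^4,\qquad W_a=1+k_at-\epsilon m_as,$$

where $m_a\in\{1,4,9\}$ and the six numbers $k_a$ are distinct and nonzero. We claim that, except for finitely many $\epsilon$, the 27 polynomials

$$t^p\,\mathcal G(\Pi)\quad(0\le p\le2),\qquad t^p\,\mathcal G(\Pi/W_a)\quad(0\le p\le3)\tag{26}$$

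form a basis of the polynomials in $t$ of degree at most 26.

Their determinant is a polynomial in $\epsilon$, so it suffices to show that it is not identically zero. If it were, there would be a relation

$$\mathcal G\Big(C_0\Pi+\sum_bC_b\,\Pi/W_b\Big)=0,\tag{27}$$

with $C_0$ and $C_b$ polynomials in $t$ and $\epsilon$, of degree at most 2 and 3 in $t$ respectively. After dividing by a power of $\epsilon$, we may assume that they do not all vanish at $\epsilon=0$.

Fix $a$, and put $v=1+k_at$, $h=\epsilon m_a$ and $H_p=\mathcal G(W_a^p)$. Applying (5) to $X=W_a^p$ and using $hs=v-W_a$ gives

$$H_{p+1}=\big(v-(2p+1)ht\big)H_p+2p\,htv\,H_{p-1}.\tag{28}$$

This has two consequences in the ring $\mathbb R[t,\epsilon]$.

- Every $H_p$ with $p\ge4$ lies in the ideal generated by $H_4$ and $\epsilon H_3$, by induction.
- $H_3$ and $H_4$ are coprime. By (28), a common irreducible factor would divide either $\epsilon tv$ or, descending, $H_0=1$. But $H_4$ equals $v^4$, $1$ and $105(ht)^4$ on $\epsilon=0$, $t=0$ and $v=0$ respectively, so none of $\epsilon$, $t$, $v$ divides it.

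Next, write each $W_b$ as $1+k_bt-(m_b/m_a)(v-W_a)$, and expand the argument of (27) in powers of $W_a$. The expansion starts at $W_a^3$, with coefficient

$$U=C_a\prod_{b\neq a}\big(1+k_bt-v\,m_b/m_a\big)^4.$$

The map $\mathcal G$ is linear over $\mathbb R[t,\epsilon]$. By the first consequence, (27) implies that $H_4$ divides $(U+\epsilon U_1)H_3$ for some polynomial $U_1$. By the second, $H_4$ divides $U+\epsilon U_1$. Setting $\epsilon=0$, we find that $v^4$ divides $U|_{\epsilon=0}$.

At $v=0$ the factors in the product equal $1-k_b/k_a\neq0$. So $v^4$ divides $C_a|_{\epsilon=0}$, which has degree at most 3 and must vanish. This holds for every $a$, and then (27) gives $C_0|_{\epsilon=0}=0$ too. This contradiction proves the claim.

By rescaling $t$ and $s$, the condition on $\epsilon$ depends only on $\epsilon/\kappa=\rho^2\kappa/288$. For $\kappa=1$ the determinant has algebraic coefficients, so any transcendental value of $\rho^2\kappa$ is allowed.

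Now let $\mathcal V$ be the 30-dimensional space of rational functions

$$X_0(t,s)+\sum_a\frac{p_a(t)}{W_a},\qquad\deg X_0\le2,\quad\deg p_a\le3.$$

By polynomial division in $s$, it contains $X/W_a$ for every $X(t,s)$ of degree at most 3. Consider the map $\Phi(\varrho)=\mathcal G(\varrho\,\Pi)$ from $\mathcal V$ to the polynomials of degree at most 26. By the claim it is onto, so its kernel has dimension 3. By (5), the kernel contains

$$\varrho_X=\Pi^{-1}(s-t\mathcal D)(X\Pi),\qquad X=1,\ t,\ s.$$

These are independent, because $s-t\mathcal D$ raises the degree in $s$ and is therefore injective. Hence they span the kernel.

Let $\mathcal V_0\subset\mathcal V$ consist of the functions $X_0+\sum X_nY_n'/Y_n$, with one term for each of the three types and $\deg X_n\le3$. We assign to such a function the number $\langle X_0\rangle+\sum\{X_n\}_n$, computed from (22) and (23).

This assignment is well defined. If the function is zero, the absence of poles forces $X_n=Y_n\tilde X_n$ with $\deg\tilde X_n\le1$. Then $X_0=-\sum Y_n'\tilde X_n$, and the assigned number vanishes by (25).

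The three $\varrho_X$ belong to $\mathcal V_0$, and by (19) their assigned numbers are $\langle sX\rangle-[tX]$, which vanish by (10). The assignment therefore descends to a linear functional on $\Phi(\mathcal V_0)$. Any extension of it to all polynomials of degree at most 26 is the required $\ell$, and $c_k=\ell(t^k)/k!$. Since $2\cdot26<53$, all these terms are present in (1). This completes the proof.

With only two types of factor, the system (21) is solvable precisely when $\Lambda=-\frac32(h_1+h_2)$, where $h_1,h_2$ are the two values of $h_n$. The same argument then gives the EM theory with that negative cosmological constant in $D=37$. The third type is what permits asymptotically flat solutions.

## 6. The black holes of the full theory

Set $\Lambda=0$. Every EM solution whose flux is quantized in units of $2\pi\rho$ now gives a vacuum solution of (1). In particular, we can use the dyonic Kerr-Newman solution [20]. Define

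$$\Sigma=r^2+a^2\cos^2\vartheta,\qquad\Xi=r^2-2Mr+a^2+Q^2+P^2,$$

$$e_1=d\tau-a\sin^2\vartheta\,d\varphi,\qquad e_2=(r^2+a^2)\,d\varphi-a\,d\tau.$$

The metric

$$ds^2=-\frac\Xi\Sigma e_1^2+\frac{\sin^2\vartheta}\Sigma e_2^2+\Sigma\Big(\frac{dr^2}\Xi+d\vartheta^2\Big)+ds_K^2+\Big(dz+A_K-\frac2\Sigma\big(Qr\,e_1+P\cos\vartheta\,e_2\big)\Big)^2\tag{29}$$

solves all the $D$-dimensional equations, for arbitrary $M$, $a$, $Q$ and $P$. The circle bundle is smooth when $8\pi P$ is a multiple of $2\pi\rho$, that is, when $4P/\rho$ is an integer.

The internal metric is constant, so (29) is regular wherever the Kerr-Newman solution is. For $M^2\ge a^2+Q^2+P^2$ the outer horizon and its temperature are

$$r_+=M+\sqrt{M^2-a^2-Q^2-P^2},\qquad T=\frac{r_+-M}{2\pi(r_+^2+a^2)}.\tag{30}$$

To compute the entropy, we divide (1) by $16\pi$ times the internal volume, so that the four-dimensional Newton constant is 1. The entropy of a Lovelock black hole is $4\pi$ times the integral of $\sum kc_kL_{k-1}$, evaluated on the intrinsic metric of a horizon section [21].

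Here that section is a circle bundle over $H\times K$, where $H$ is the four-dimensional horizon sphere. Formula (6) applies to it, with $\ell(\,\cdot\,)$ replaced by $\ell(t\,\cdot\,)$ and with $Z_H=1+tR_H-\frac s4F_H^2$. Using (22),

$$S_{BH}=\frac14\int_H\Big(\langle t\rangle+\langle t^2\rangle R_H-\frac14\langle ts\rangle F_H^2\Big)=\pi(r_+^2+a^2)+\frac52\pi\rho^2.\tag{31}$$

The higher-curvature terms therefore only shift the area law by a constant, fixed by the radius of the circle. Eqs. (30) and (31) are exact in the couplings.

## 7. Conclusion

We have examined the two approximations on which the exact dyonic black holes of KK theory with a GB term rest. The neglect of the nonminimal coupling can be avoided: an internal flux cancels it in nine dimensions, leaving the solutions unchanged and their electric field regular. The neglect of the scalar equation cannot be avoided for those solutions, as long as the internal metric is constant.

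There are nevertheless Lovelock theories in which every equation is satisfied, and their reduction is exactly the EM theory. Their equations are not satisfied trivially, since they impose the EM dynamics with the usual signs of the kinetic terms. Besides the rotating dyons (29), they contain the lifts of the Majumdar-Papapetrou solutions and of time-dependent EM solutions.

We do not claim that $D=53$ is minimal. The couplings are obtained as solutions of a finite linear system, which we have shown to be solvable but have not solved explicitly. We have also not studied perturbations outside the ansatz (2), so the stability of the compactification is open, as is the extension to Yang-Mills fields.
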